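\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{palatino}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\def\C{\mathbb{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Estimating the solutions of B\'ezout's identity]{An inductive approach to estimating the solutions of B\'ezout's polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short elementary proof of the $\delta^{-2}$ bound of Fricain, Hartmann, Ross, and Timotin for the minimal solutions of the B\'ezout identity $AR+BS=1$. Here $\delta$ measures how far the polynomials $A$ and $B$ are from having a common zero. The proof is an induction on the degrees in which one deletes a zero of $A$ and a zero of $B$ that are as far apart as possible. The same induction yields the best exponent of $\delta$ for each pair of degrees, answering a question of those authors.
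\end{abstract}
\maketitle

\section{Introduction}

Let $A$ and $B$ be nonconstant complex polynomials, of degrees $N$ and $K$, whose zero sets are disjoint. By a classical theorem of B\'ezout, exactly one pair of polynomials $R,S$ satisfies
\begin{equation}\label{eq:bezout}
AR+BS=1,\qquad \deg R\le K-1,\qquad \deg S\le N-1.
\end{equation}
One calls $R$ and $S$ the \emph{minimal solutions} for the pair $(A,B)$.

Fricain, Hartmann, Ross, and Timotin \cite{FHRT} estimated these solutions in terms of
\[
\delta=\delta(A,B):=\min\Big\{\min_{B(\beta)=0}|A(\beta)|,\ \min_{A(\alpha)=0}|B(\alpha)|\Big\}.
\]
They showed that when no coefficient of $A$ or $B$ exceeds $1$ in modulus, the coefficients of $R$ and $S$ are $O(\delta^{-2})$, with a constant determined by the degrees. This is a polynomial counterpart of the estimates in Carleson's corona theorem \cite{Carleson}. Our purpose is to give a much simpler proof of their result (Theorem~\ref{th:main} below).

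The proof in \cite{FHRT}, the only earlier one known to us, represents $R$ and $S$ by Cauchy integrals. It requires a separation lemma for the sublevel sets of $A$ and $B$, the construction of contours of controlled length, an approximation by polynomials with simple zeros, and a translation and an inversion to deal with large zeros. We use none of these. Our proof rests on the triangle inequality and on the identity $(z-\alpha)-(z-\beta)=\beta-\alpha$, familiar from partial fractions, applied to a zero $\alpha$ of $A$ and a zero $\beta$ of $B$ at \emph{maximal} distance from each other. Multiple zeros and large zeros need no separate treatment.

The closest precedent for the method is an earlier paper of the same authors \cite[Theorem 1.5]{FHRT0}. There $A$ is fixed, and $R$ is estimated by induction on $\deg B$, using the Aitken--Neville interpolation formula to delete either of two well separated zeros of $B$. The resulting constant depends on $A$, and the exponent of $1/\delta$ is the largest multiplicity of a zero of $A$. What is new here is the deletion of one zero from \emph{each} polynomial, the extremal choice of these two zeros, and a pointwise induction hypothesis that survives both deletions.

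An open problem in \cite[Section 9]{FHRT} asks whether the best possible bound is of order $\delta^{-2+1/\max(N,K)}$. A few more lines show that the answer is yes (Theorem~\ref{th:sharp} and Example~\ref{ex:exponent}). The proof of Theorem~\ref{th:main} does not depend on this refinement.

\section{Preliminaries and the main result}\label{se:prelim}

For a polynomial $P(z)=\sum_j p_jz^j$, put $\|P\|:=\max_j|p_j|$. Since $p_j$ is the mean value of $w^{-j}P(w)$ over the unit circle,
\begin{equation}\label{eq:circle}
\|P\|\le\max_{|w|=1}|P(w)|.
\end{equation}

During the induction one of $A$ and $B$, but never both, may become a nonzero constant. With the convention $\deg 0=-\infty$, the problem \eqref{eq:bezout} still has a unique solution: it is $(R,S)=(1/A,0)$ if $N=0$, and $(R,S)=(0,1/B)$ if $K=0$.

Here is the main theorem of \cite{FHRT}, with an explicit constant.

\begin{Theorem}\label{th:main}
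Suppose that $A$ and $B$ have degrees $N,K\ge1$, that $\|A\|,\|B\|\le1$, and that $\delta=\delta(A,B)>0$. Then the minimal solutions satisfy
\[
\|R\|,\|S\|\le\frac{C}{\delta^2},\qquad\text{where } C=4^{N+K-1}\,2^{\max(N,K)}.
\]
\end{Theorem}

We prove this in Section~\ref{se:main}, as a quick consequence of the lemma in the next section.

\section{A pointwise lemma}\label{se:lemma}

The lemma estimates $S$ at a single point. It involves no normalization of the coefficients, and it keeps apart the two lower bounds that make up $\delta$.

\begin{Lemma}\label{le:pointwise}
Let $A$ and $B$ be nonzero polynomials without common zeros, of degrees $N,K\ge0$ with $N+K\ge1$, and let $R,S$ be their minimal solutions. Suppose that $w\in\C$, $\mu\ge1$, and $\eta>0$ satisfy
\begin{itemize}
\item[(i)] $|A(w)|\le\mu\,|A(\beta')|$ for every zero $\beta'$ of $B$;
\item[(ii)] $|B(\alpha')|\ge\eta$ for every zero $\alpha'$ of $A$.
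\end{itemize}
Then
\[
|S(w)|\le 4^{N+K-1}\,\frac{\mu}{\eta}.
\]
\end{Lemma}

\begin{proof}
We use induction on $N+K$. If $N=0$, then $S=0$. If $K=0$, then $A$ has a zero, so (ii) gives $|S|=1/|B|\le1/\eta$. Assume therefore that $N,K\ge1$, and write $c:=4^{N+K-2}$.

Choose a zero $\alpha$ of $A$ and a zero $\beta$ of $B$ for which $d:=|\alpha-\beta|$ is as large as possible. Write
\[
A=(z-\alpha)A_1,\qquad B=(z-\beta)B_1,
\]
and take the minimal solutions of
\[
A_1R_1+BS_1=1\qquad\text{and}\qquad AR_2+B_1S_2=1.
\]
Multiply the first equation by $z-\alpha$ and the second by $z-\beta$, and subtract:
\[
A\big(R_1-(z-\beta)R_2\big)+B\big((z-\alpha)S_1-S_2\big)=\beta-\alpha.
\]
The factors multiplying $A$ and $B$ have degrees at most $K-1$ and $N-1$ respectively. By uniqueness, $(\beta-\alpha)S=(z-\alpha)S_1-S_2$, and so
\begin{equation}\label{eq:split}
|S(w)|\le t\,|S_1(w)|+\frac{|S_2(w)|}{d},\qquad\text{where } t:=\frac{|w-\alpha|}{d}.
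\end{equation}

\smallskip
\emph{The second term.} At each zero $\alpha'$ of $A$, the maximality of $d$ gives
\[
|B_1(\alpha')|=\frac{|B(\alpha')|}{|\alpha'-\beta|}\ge\frac{\eta}{d}.
\]
Thus $(A,B_1)$ satisfies (i) and (ii) with the constants $\mu$ and $\eta/d$. By induction, $|S_2(w)|/d\le c\mu/\eta$.

\smallskip
\emph{The first term.} We may assume that $t>0$. Let $\alpha_1,\dots,\alpha_N$ be the zeros of $A$, listed with multiplicity. By (i),
\[
\prod_{i=1}^N\frac{|w-\alpha_i|}{|\beta-\alpha_i|}=\frac{|A(w)|}{|A(\beta)|}\le\mu,
\]
so $|w-\alpha_i|\le\mu^{1/N}|\beta-\alpha_i|\le\mu^{1/N}d$ for some $i$. For this $i$,
\[
|w-\alpha|\le|w-\alpha_i|+|\alpha_i-\beta|+|\beta-\alpha|\le3\mu^{1/N}d.
\]
Consequently,
\begin{equation}\label{eq:mu1}
\mu_1:=\frac{3\mu}{t}\ge\mu^{1-1/N}\ge1.
\end{equation}
At each zero $\beta'$ of $B$, condition (i) and the maximality of $d$ give
\[
|A_1(w)|=\frac{|A(w)|}{td}\le\frac{\mu\,|\beta'-\alpha|\,|A_1(\beta')|}{td}\le\mu_1|A_1(\beta')|.
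\]
Thus $(A_1,B)$ satisfies (i) and (ii) with the constants $\mu_1$ and $\eta$. By induction, $t\,|S_1(w)|\le ct\mu_1/\eta=3c\mu/\eta$.

\smallskip
Inserting these two bounds in \eqref{eq:split} yields $|S(w)|\le4c\mu/\eta$, as required.
\end{proof}

\section{Proof of the main result}\label{se:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $L:=\max(N,K)$. We first check that $\delta\le2^L$. Let $\zeta$ be a zero of $AB$ of least modulus; by symmetry, say $A(\zeta)=0$. Then $|\zeta-\beta|\le2|\beta|$ for every zero $\beta$ of $B$, and factoring $B$ gives
\[
\delta\le|B(\zeta)|\le2^K|B(0)|\le2^L.
\]
Hence $\mu:=2^L/\delta\ge1$. If $|w|=1$ and $B(\beta)=0$, then
\[
|A(w)|\le N+1\le2^L=\mu\delta\le\mu\,|A(\beta)|.
\]
So Lemma~\ref{le:pointwise} applies with this $\mu$ and with $\eta=\delta$, and it gives $|S(w)|\le C/\delta^2$ on the unit circle. By \eqref{eq:circle}, $\|S\|\le C/\delta^2$. Exchanging $A$ and $B$ gives the same bound for $\|R\|$.
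\end{proof}

\section{The sharp exponent}\label{se:sharp}

So far \eqref{eq:mu1} has served only to show that $\mu_1\ge1$. Using its full strength improves the exponent.

\begin{Theorem}\label{th:sharp}
With the hypotheses and the constant $C$ of Theorem~\ref{th:main},
\[
\|R\|\le C\delta^{-2+1/K}\qquad\text{and}\qquad\|S\|\le C\delta^{-2+1/N}.
\]
Moreover, $\|R\|,\|S\|\le C\delta^{-2+1/\max(N,K)}$.
\end{Theorem}

\begin{proof}
We claim that for $N\ge1$ the conclusion of Lemma~\ref{le:pointwise} can be improved to
\begin{equation}\label{eq:improved}
|S(w)|\le4^{N+K-1}\,\frac{\mu^{1-1/N}}{\eta}.
\end{equation}
We repeat the induction, with the same notation. When $K=0$ we have $|S|\le1/\eta$, which suffices. Let $K\ge1$. The induction hypothesis for $(A,B_1)$ bounds the second term of \eqref{eq:split} by $c\mu^{1-1/N}/\eta$. The first term vanishes if $t=0$ or $N=1$. Otherwise, \eqref{eq:mu1} gives $\mu_1^{1/(N-1)}\ge\mu^{1/N}$, and the induction hypothesis for $(A_1,B)$ yields
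\[
t\,|S_1(w)|\le\frac{ct\,\mu_1^{1-1/(N-1)}}{\eta}=\frac{3c\mu}{\eta\,\mu_1^{1/(N-1)}}\le\frac{3c\,\mu^{1-1/N}}{\eta}.
\]
Adding the two bounds proves \eqref{eq:improved}.

Now take $|w|=1$, $\mu=2^L/\delta\ge1$, and $\eta=\delta$, as in Section~\ref{se:main}. For every $m\ge N$, we obtain from \eqref{eq:circle} and \eqref{eq:improved} that
\[
\|S\|\le4^{N+K-1}\,\frac{\mu^{1-1/m}}{\delta}\le C\delta^{-2+1/m}.
\]
The choices $m=N$ and $m=L$ give the two bounds for $S$. Those for $R$ follow by symmetry.
\end{proof}

\section{Examples}\label{se:examples}

The first example shows that the exponents in Theorem~\ref{th:sharp} are optimal for all $N$ and $K$. For $N=K$ this lower bound is already in \cite[Section 9]{FHRT}, and our polynomials are a variant of those used there and in \cite[Section 1]{FHRT0}. The second example concerns the size of the constant.

\begin{Example}\label{ex:exponent}
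Given $N,K\ge1$ and $0<a\le1$, let
\[
A(z)=z^N\qquad\text{and}\qquad B(z)=2^{-K}a^{N-1}(a-z)(1-z)^{K-1}.
\]
Then $\|A\|,\|B\|\le1$ and $\delta=B(0)=2^{-K}a^N$. Since $BS\equiv1$ modulo $z^N$, the polynomial $S$ is the Taylor polynomial of degree $N-1$, at the origin, of
\[
\frac{1}{B(z)}=\frac1\delta\cdot\frac{1}{1-z/a}\cdot\frac{1}{(1-z)^{K-1}}.
\]
The last two factors have nonnegative Taylor coefficients and constant term~$1$. Looking at the coefficient of $z^{N-1}$, we find that
\[
\|S\|\ge\frac{a^{1-N}}{\delta}=\frac{(2^K\delta)^{-1+1/N}}{\delta}\ge2^{-K}\delta^{-2+1/N}.
\]
As $\delta\to0$ when $a\to0$, the exponent for $S$ cannot be improved. Exchanging the roles of the two polynomials shows the same for $R$. Hence $\delta^{-2+1/\max(N,K)}$ is the best possible order for $\max(\|R\|,\|S\|)$.
\end{Example}

\begin{Example}\label{ex:constant}
Take $a=1$ and $K=N$ above. Then $\delta=2^{-N}$ and $1/B(z)=2^N(1-z)^{-N}$, so
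\[
\delta^2\|S\|\ge2^{-N}\binom{2N-2}{N-1}\ge\frac{2^{N-2}}{2N-1}.
\]
Thus any constant for which Theorem~\ref{th:main} holds with $K=N$ grows at least exponentially in $N$.
\end{Example}

\section{Final remarks}

\subsection{Why the farthest pair}
Deleting $\beta$ divides the values of $B$ at the zeros of $A$ by at most $d$, and it does not weaken condition (i). Deleting $\alpha$ divides the values of $A$ at the zeros of $B$ by at most $d$, and it does not weaken condition (ii). Each branch of the recursion therefore loses at most one factor of $d$, which the division by $\beta-\alpha$ restores. The exponent $2$ in Theorem~\ref{th:main} comes from using each of the two conditions once.

\subsection{Dependence on the degrees}
The behavior of the constant for large degrees is raised in \cite[Section 10]{FHRT}; the constant obtained in that paper contains a factor $N^{K+1}$. By Theorem~\ref{th:main} and Example~\ref{ex:constant}, the best constant for $K=N$ lies between $2^{N-2}/(2N-1)$ and $32^N/4$. Its growth is therefore exponential, although we have not determined the rate.

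\end{document}
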